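\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\hca}{\textsc{Hypergraph-CA}\xspace}
\newcommand{\eca}{\textsc{Element-CA}\xspace}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\units}{\mathcal{U}}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}

\title{A $(4/3+\varepsilon)$-approximation for element-connectivity\\ and hypergraph connectivity augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of adding as few edges as possible to a hypergraph so that every pair of vertices reaches a prescribed edge-connectivity. Any edge may be added, any number of times. The problem is equivalent to element-connectivity augmentation in graphs. It is solvable in polynomial time when all hyperedges have size two \cite{Fra92} and is NP-hard in general \cite{CJK10}. Nutov gave a $7/4$-approximation in 2005 \cite{Nut09} and a $3/2$-approximation in 2020 \cite{Nut20}. The standard method, which splits off pairs of edges and joins the remaining endpoints by a tree, cannot do better than $3/2$. We give a deterministic polynomial-time $(4/3+\varepsilon)$-approximation for every fixed $\varepsilon>0$ and arbitrary requirements. It rests on two structural results. The first shows that a splitting-off sequence that gets stuck can be either lengthened or rearranged so that all but $20$ of the remaining endpoints lie alone in sets with nested boundaries. The second shows that such endpoints can be matched to the rest of the hypergraph almost optimally by a greedy rule.
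\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H=(V,E)$ be a hypergraph. A hyperedge \emph{meets} a set $X\subseteq V$ if it has a vertex in $X$, and \emph{crosses} $X$ if it meets both $X$ and $V\setminus X$. The connectivity of two vertices $y,z$ is the least number of hyperedges that cross a set containing $y$ but not $z$. In \hca, we are given $H$ and a non-negative integer requirement $r(y,z)=r(z,y)$ for every pair of vertices. We must add a minimum number of edges (hyperedges of size two) so that every pair has connectivity at least its requirement. Parallel edges are allowed, and the requirements may be given in binary. We write $\opt$ for the optimum value.

\mypara{Element-connectivity formulation.}
Consider a graph in which some vertices are terminals. The \emph{element-connectivity} of two terminals is the largest number of paths between them that share no edge and no non-terminal. In \eca, we must add a minimum number of edges between terminals so as to meet given element-connectivity requirements. The two problems are equivalent. A hypergraph can be replaced by its incidence graph, with the hyperedges as non-terminals; the converse reduction is in Section~\ref{sec:prelims}.

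\medskip
For graphs, Frank \cite{Fra92} solved \hca as follows. Attach a new vertex by a minimal set of edges that satisfies all requirements. Then repeatedly \emph{split off} two of these edges, that is, replace them by one edge between their other endpoints. Mader's theorem \cite{Mad78} supplies pairs that can be split off safely. In hypergraphs the process can get stuck, and the problem is NP-hard \cite{CJK10}. Once the process is stuck, a tree on the remaining endpoints completes a feasible solution. Nutov \cite{Nut09} obtained the ratio $7/4$ in this way (see also \cite{BK12}), and later improved the ratio to $3/2$ \cite{Nut20}. To our knowledge, it has remained open whether any smaller ratio is achievable.

The value $3/2$ is a barrier for splitting off followed by a tree. Let $H$ consist of one hyperedge on $3g$ vertices, where $g\ge2$. Partition the vertices into triples, and require connectivity $2$ within each triple. No pair can be split off, so the method uses $3g-1$ edges, while a path on each triple uses $2g$. Searching for triples handles this example. However, it need not help on instances where the optimum splits off all edges and the algorithm splits off only half as many pairs. Our main result overcomes both difficulties.

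\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, there is a deterministic polynomial-time $(4/3+\varepsilon)$-approximation algorithm for \hca and for \eca.
\end{theorem}

\subsection{Technical overview and main structural results}\label{sec:overview}

For $X\subseteq V$, let $\delta(X)$ be the set of hyperedges of $H$ that cross $X$, and let $d(X):=|\delta(X)|$. Define
\[
R(X):=\max\{r(y,z): y\in X,\ z\notin X\}\qquad\text{and}\qquad p(X):=R(X)-d(X),
\]
where $R(\emptyset)=R(V)=0$. A set of new edges is feasible exactly when at least $p(X)$ of them cross every set $X$.

Fix a coordinatewise minimal vector $m\in\mathbb{Z}_{\ge0}^V$ such that $m(X):=\sum_{v\in X}m(v)\ge p(X)$ for all $X$, and let $\Phi:=m(V)$. We place $m(v)$ tokens, called \emph{ends}, at each vertex $v$. An end lies in a set if its vertex does. A \emph{matching} $F$ is a family of disjoint pairs of ends, which we also regard as edges. An end is \emph{free} if it is in no pair of $F$. Let $i_F(X)$ and $d_F(X)$ be the numbers of pairs inside $X$ and crossing $X$, and let $f_F(X)$ be the number of free ends in $X$. Set
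\[
q_F(X):=p(X)-d_F(X)\qquad\text{and}\qquad \sigma_F(X):=m(X)-2i_F(X)-p(X)=f_F(X)-q_F(X).
\]
We call $F$ \emph{admissible} if $\sigma_F\ge0$; this says that its pairs can be split off together. Subsets of admissible matchings are admissible. A \emph{maximal matching} is an inclusion-wise maximal admissible matching.

Let $F$ be maximal. Then $q_F\le1$, and we call $X$ \emph{deficient} if $q_F(X)=1$. For every pair $S=\{u,v\}$ of free ends, there is a unique minimal deficient set whose free ends are exactly $u$ and $v$. We call it the \emph{blocker} of $S$ and denote it by $X_S$ or $X_{uv}$. These facts are proved in Lemma~\ref{lem:stuck}.

If $F$ has $s$ pairs and $t$ free ends, then $F$ and a tree on the free ends form a solution with at most $s+t$ edges. Suppose for the moment that the optimum is an admissible perfect matching $M$, so that $\opt=s+t/2$. Then ratio $4/3$ follows from $t\le s$. If $M$ never joins two free ends, then $t$ of its pairs contain a free end, and for $t>s$ these pairs alone would be better than $F$. Our plan is therefore to rule out pairs of $M$ between free ends, and then to search for a large matching between the free ends and the other ends. The first part leads to the following structure.

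\begin{definition}
A \emph{ladder} for a maximal matching is a sequence of disjoint sets $K_1,\ldots,K_\ell\subseteq V$, with subsets $C_i\subseteq K_i$, that satisfies the following.
\begin{enumerate}
\item[(L1)] The set $K_i$ contains exactly one end $u_i$, this end is free, and $p(C_i)=1$.
\item[(L2)] For $i<j$, every hyperedge in $\delta(K_i)$ meets $C_j$. In particular, $\delta(K_i)\subseteq\delta(K_j)$.
\item[(L3)] For $i\ne j$, the blocker $X_{u_iu_j}$ is contained in $K_i\cup K_j$ and contains $K_i$ or $K_j$.
\end{enumerate}
\end{definition}

Note that $u_i$ lies in $C_i$, since $m(C_i)\ge p(C_i)$. By (L1) and (L3), the set $X=X_{u_iu_j}$ has $m(X)=2$ and $p(X)=1$. Hence \emph{no admissible matching joins two ends of a ladder}. Call a set of free ends \emph{clean} if the blocker of each pair from the set contains no end outside that pair. The ends of a ladder form a clean set.

\begin{theorem}\label{thm:ladder}
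Let $F$ be a maximal matching with $t>20$ free ends. In polynomial time, we can find either a larger admissible matching, or a maximal matching $F'$ with $|F'|=|F|$ and a ladder for $F'$ of length at least $t-20$. In the second case,
\begin{enumerate}
\item[(i)] the sets $K_i$ and the pairs of $F\setminus F'$ lie in the union of the blockers for $F$, and
\item[(ii)] the ladder contains all but at most $18$ ends of any set that is clean for $F$.
\end{enumerate}
\end{theorem}

Now fix a ladder and an index $n\le\ell-2$, and let $B:=\delta(K_n)$. The components of $H-B$ are called \emph{pieces}. Each $K_i$ with $i\le n$ is a union of pieces. Let $h$ be the cut function of $H-B$, and let $B(X)$ be the set of hyperedges of $B$ that meet $X$. Define
\[
\hat p(X):=R(X)-h(X)-|B(X)|\qquad\text{and}\qquad\hat\sigma_N(X):=m(X)-2i_N(X)-\hat p(X).
\]
We have $\hat p\le p$, with equality on sets that contain no hyperedge of $B$. By (L2), these include all sets that avoid $C_{\ell-1}$ or avoid $C_\ell$. We call a matching $N$ \emph{weakly admissible} if $\hat\sigma_N\ge0$. In Section~\ref{sec:algo} we show that this property can be checked separately on unions of pieces, and that it is as useful to us as admissibility.

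Let $L\subseteq\{u_1,\ldots,u_n\}$, and let $\mathcal P$ be a family of pieces disjoint from $K_1,\ldots,K_n$. A matching is \emph{$(L,\mathcal P)$-open} if each of its pairs joins an end of $L$ to an end in a piece of $\mathcal P$, and every piece of $\mathcal P$ that contains a matched end also contains an unmatched end.

\begin{theorem}\label{thm:open}
In polynomial time, we can find a weakly admissible $(L,\mathcal P)$-open matching $N$ such that $|N|\ge|M|-1$ for every admissible $(L,\mathcal P)$-open matching $M$.
\end{theorem}

This leaves the pieces all of whose ends are matched to $L$ by the optimum. If such a piece has many ends, we can afford to lose one pair. If it has few ends, we find such a matching by enumeration and swap it into $F$, which does not decrease $|F|$. Swaps create new free ends, so the ladder must be rebuilt, but a constant number of rebuilds suffices. At the very end, we pack triples greedily.

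\mypara{Organization.}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelims} collects the facts on splitting off that we use. Section~\ref{sec:algo} presents the algorithm and derives Theorem~\ref{thm:main} from the two structural theorems, which are proved in Sections~\ref{sec:ladder} and~\ref{sec:open}. Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:groups} proves a normal form for optimum solutions.

\subsection{Related work}\label{sec:related}

\mypara{Exactly solvable cases.}
For graphs, Watanabe and Nakamura \cite{WN87} solved the problem with uniform requirements, and Frank \cite{Fra92} solved it with arbitrary requirements. Bang-Jensen and Jackson \cite{BJ99} solved \hca with uniform requirements, and Bencz\'ur and Frank \cite{BF99} extended this to symmetric crossing supermodular functions. If hyperedges may be added and their total size is to be minimized, then arbitrary requirements are tractable \cite{Szi99,BK09,BCKK24}.

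\mypara{Approximation.}
Iterative rounding gives ratio $2$ for element-connectivity, even with edge costs \cite{FJW06}. Nutov \cite{Nut09} obtained $7/4$ for \eca, and $3/2$ when the requirements lie in $\{0,1,2\}$ or take a single nonzero value. In \cite{Nut20} he obtained $3/2$ for all requirements.

\mypara{Stuck configurations and uncrossing.}
Bern\'ath and Kir\'aly \cite{BK12} studied the situation in which no pair can be split off. They used minimal blocking sets and showed that, for hypergraphs, many remaining endpoints force a large hyperedge. Theorem~\ref{thm:ladder} goes further in two ways that we need: it describes entire boundaries, and its sets contain no previously split pair. In Lemma~\ref{lem:three} we compare three cuts with their private parts and analyze the case of equality, in the manner of the proofs of Mader's theorem. Hyperedge-by-hyperedge counts of this kind have also been used for hypergraph $k$-cut \cite{CC20,BCW21}.

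\subsection{Preliminaries}\label{sec:prelims}

A set function $g$ is \emph{skew-supermodular} if, for all $X$ and $Y$,
\[
g(X)+g(Y)\le g(X\cap Y)+g(X\cup Y)\qquad\text{or}\qquad g(X)+g(Y)\le g(X\setminus Y)+g(Y\setminus X).
\]
We refer to these as the \emph{union} and \emph{difference} inequalities. The function $R$ is skew-supermodular \cite{Fra92}. Hypergraph cut functions and monotone submodular functions satisfy the reverse of both inequalities, so subtracting them preserves skew-supermodularity. Thus $p$, $\hat p$, $q_F$, $-\sigma_F$ and $-\hat\sigma_F$ are skew-supermodular. The functions $p$ and $q_F$ are also invariant under complementation.

A \emph{witness} of $X$ is a vertex $y\in X$ such that $r(y,z)=R(X)$ for some $z\notin X$. Every subset $X'$ of $X$ that contains a witness has $R(X')\ge R(X)$.

Given a maximal matching, call a hyperedge \emph{wide} if it meets three pairwise disjoint deficient sets. Part (a) of the next lemma and the existence of blockers are known \cite{Nut09,BK12}; we include the short proofs.

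\begin{lemma}\label{lem:stuck}
Let $F$ be a maximal matching.
\begin{enumerate}
\item[(a)] We have $q_F\le1$, and there are at most $|V|$ free ends.
\item[(b)] Every deficient set contains a free end. If $X$ and $Y$ are deficient, then $X\cap Y$ or $X\setminus Y$ is deficient.
\item[(c)] Every pair of free ends has a blocker. Disjoint pairs have disjoint blockers. No blocker contains a wide hyperedge.
\item[(d)] If a pair $g\in F$ lies inside $X_S$, then $F-g+S$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_F$ and $f=f_F$.

(a) Suppose that $\mu:=\max q\ge2$. Let $Y$ be a minimal set with $q(Y)=\mu$, and let $Z$ be a minimal such set inside $V\setminus Y$. Pick free ends $y$ in $Y$ and $z$ in $Z$. By maximality, some set $X$ containing both has $f(X)\le q(X)+1$. Since $q(X\setminus Y)\le f(X)-1\le q(X)$ and $q(Y\setminus X)<\mu$, the union inequality holds for $X,Y$. Hence
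\[
q(X)+\mu\le f(X\cap Y)+q(X\cup Y)\le f(X)-1+\mu\le q(X)+\mu.
\]
So $f(X\setminus Y)=1$ and $q(X\cup Y)=\mu$. Now $(X\cup Y)\cap Z$ has value at most $1$, and $Z\setminus(X\cup Y)$ has value less than $\mu$ by the minimality of $Z$. Both inequalities fail for $X\cup Y$ and $Z$, a contradiction.

By the minimality of $m$, each end lies in a set $X$ with $m(X)=p(X)$. Such a set has $\sigma_F(X)=0$, so $f(X)\le1$. Hence no vertex carries two free ends.

(b) The first statement follows from $f\ge q$, and the second from skew-supermodularity and $q\le1$.

(c) Since $F+S$ is not admissible, some $X$ containing $S$ has $f(X)-q(X)\le1$. This forces $f(X)=2$ and $q(X)=1$. By (b), such sets are closed under intersection, so there is a unique minimal one. Let $Y$ be a deficient set that contains no end of $S$. Then $X_S\cap Y$ has no free end, so $X_S\setminus Y$ is deficient, and $X_S\cap Y=\emptyset$ by minimality. This proves the second statement. It also proves the third, because one of any three disjoint sets contains no end of $S$.

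(d) Every set $X$ that contains $S$ and has $\sigma_F(X)\le1$ contains $X_S$, and hence contains $g$.
\end{proof}

We compare our solution with an optimum solution in the following form. The proof, in Appendix~\ref{app:groups}, merges hyperedges, as is also done in \cite{BK09}.

\begin{theorem}\label{thm:groups}
The ends can be partitioned into groups of size at least two so that at least $p(X)$ groups cross every set $X$ and $\sum_e(|e|-1)=\opt$, where the sum is over the groups. In particular, $\Phi\le2\,\opt$.
\end{theorem}

\mypara{Computation.}
Every test that we use reduces to enumerating the pair $(y,z)$ that attains $R(X)$ and computing a minimum cut with prescribed vertices on each side. In this way we can compute $m$, minimize $\sigma_N$, and find blockers (as source-minimal minimum cuts). A maximal matching is found by taking each pair of vertices in turn with the largest admissible multiplicity, using binary search. All other steps are run only when $\Phi<3|V|$, and ``polynomial time'' in Theorems~\ref{thm:ladder} and~\ref{thm:open} allows a polynomial dependence on $\Phi$.

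To reduce \eca to \hca, keep the terminals and create one vertex for each incidence between an edge and a non-terminal. Each edge becomes a hyperedge of size two, and each non-terminal becomes the hyperedge formed by its incidences. By Menger's theorem, the connectivity of two terminals equals their element-connectivity, also after adding edges between terminals. We choose $m$ to be supported on the terminals. Our algorithm only adds edges between ends, so it returns a solution of the \eca instance.

\section{Approximation Algorithm}\label{sec:algo}

We begin with two lemmas on weak admissibility. Both refer to a fixed ladder and a fixed index $n\le\ell-2$.

\begin{lemma}\label{lem:glue}
Let $V$ be partitioned into unions of pieces, none of which is crossed by a pair of the matching $N$. If $\hat\sigma_N$ is non-negative on the subsets of each part, then $N$ is weakly admissible.
\end{lemma}

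\begin{proof}
We have $\hat\sigma_N(X)=f_N(X)+d_N(X)+h(X)+|B(X)|-R(X)$. The first three terms are non-negative and additive over the parts, and the fourth is monotone. So $\hat\sigma_N(X)\ge\hat\sigma_N(X\cap Z)$, where $Z$ is a part containing a witness of $X$.
\end{proof}

\begin{lemma}\label{lem:repair}
Let $N$ be a weakly admissible matching that leaves $u_{\ell-1}$ and $u_\ell$ free. If $N$ is not admissible, then we can find an admissible matching with more than $|N|$ pairs in polynomial time.
\end{lemma}

\begin{proof}
Let $C:=C_{\ell-1}$, $C':=C_\ell$ and $\kappa:=-\min\sigma_N\ge1$. We have $\sigma_N(C)=\sigma_N(C')=0$, and $\sigma_N$ is non-negative on every set that avoids $C$ or avoids $C'$.

Let $X$ be a minimizer of $\sigma_N$. Since $\sigma_N$ is non-negative on $X\cap C$, $X\setminus C$ and $C\setminus X$, skew-supermodularity shows that $X\cup C$ is a minimizer. Likewise, so is $X\cup C\cup C'$, and it contains the same pairs of $N$ as $X$. The differences of two minimizers containing $C\cup C'$ avoid $C$, so their intersection is again a minimizer. Let $X_0$ be the smallest minimizer containing $C\cup C'$. As $m(X_0)\ge p(X_0)$, it contains a pair of $N$. This pair lies in every minimizer, so deleting it raises $\min\sigma_N$.

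Repeating this step gives an admissible matching after at most $\kappa$ deletions. Extend it to a maximal matching. Initially $q_N(X_0)=f_N(X_0)+\kappa\ge\kappa+2$. Deletions do not lower this value, and each added pair lowers it by at most one. By Lemma~\ref{lem:stuck}(a), at least $\kappa+1$ pairs are added.
\end{proof}

The algorithm is given in Figure~\ref{fig:algo}, with $k:=\lceil2/\varepsilon\rceil$. It maintains a maximal matching $F$ and a family $\units$ of disjoint vertex sets, called \emph{units}. A \emph{bin} is a piece that is disjoint from $K_1,\ldots,K_n$ and from all units. Let $Z$ be a bin or a unit, and let $N$ be an admissible matching whose pairs join ends in $Z$ to ends of $L$. To \emph{swap in} $N$ means to delete from $F$ all pairs with an end in $Z$ and to add $N$. A triple of ends is \emph{closable} if no set $X$ with $p(X)\ge1$ contains exactly these three ends.

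Whenever the algorithm forms a matching in steps 2(b), 3 or 4, it tests admissibility and applies Lemma~\ref{lem:repair} if the test fails. It then extends the result to a maximal matching. \emph{As soon as any step yields an admissible matching larger than $F$, a maximal extension of it replaces $F$ and the algorithm restarts at step 1.}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
\textbf{Algorithm Augment$(H,r,k)$}

\smallskip
Compute $m$. If $\Phi<40k^2$, try all partitions of the ends, put a tree on each part, and return a smallest feasible result. Otherwise compute a maximal matching $F$.
\begin{enumerate}
\item If $\Phi\ge3|V|$ or $F$ has at most $20k+20$ free ends, return $F$ and a tree on the free ends.
\item Set $\units\gets\emptyset$. For $j=1,\ldots,k$:
\begin{enumerate}
\item Apply Theorem~\ref{thm:ladder} to get a ladder $K_1,\ldots,K_\ell$, and set $F\gets F'$. Set $n\gets\ell-20(k+1-j)$, $B\gets\delta(K_n)$, $L\gets\{u_1,\ldots,u_n\}$ and $A\gets\{u_{n+1},\ldots,u_\ell\}$.
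\item While some bin $P$ with $1\le m(P)\le k$ has an admissible matching $N$ of all its ends into $L$: swap in $N$, add $P\cup\bigcup\{K_i: N\text{ uses }u_i\}$ to $\units$, and remove the ends used by $N$ from $L$.
\item If at most $\Phi/(2k)$ ends were removed from $L$ in this round, go to step 3.
\end{enumerate}
\item If some unit $Z$ has an admissible matching of more than $m(Z)/2$ of its ends into $L$, swap it in.
\item Apply Theorem~\ref{thm:open} to $L$ and the bins. To the resulting matching, add the pairs of $F$ inside units, and delete the pairs that use $u_{\ell-1}$ or $u_\ell$. If this yields no matching larger than $F$, keep $F$.
\item Choose a maximal family of disjoint closable triples in $L$. Return $F$, a two-edge path on each chosen triple, and a tree on the remaining free ends.
\end{enumerate}
\end{minipage}}
\caption{The approximation algorithm for \hca.}
\label{fig:algo}
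\end{figure}

\begin{theorem}\label{thm:algo}
For fixed $k$, Algorithm Augment runs in polynomial time and returns a feasible solution with at most $(4/3+2/k)\opt$ edges.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:algo}, which we now prove.

\begin{proof}
If $\Phi<40k^2$, the output is optimal by Theorem~\ref{thm:groups}. So assume that $\Phi\ge40k^2$, which gives $20k\le\opt/k$. We first show that the units survive when the ladder is rebuilt.

\begin{claim}\label{clm:inv}
After step 2(a) and after each swap in step 2(b), unless a restart occurs, the following hold.
\begin{enumerate}
\item[(1)] All ends in a unit are matched by $F$ within that unit.
\item[(2)] Every unit $Z$ has $\delta(Z)\subseteq B$ and is disjoint from $K_i$ for all $u_i\in L\cup A$.
\item[(3)] The ends of $L\cup A$ are free, $A$ is clean, and the blocker of each pair from $A$ meets every hyperedge of $B$.
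\end{enumerate}
Moreover, the matchings formed in steps 2(b), 3 and 4 satisfy the hypothesis of Lemma~\ref{lem:repair}.
\end{claim}

\begin{proof}
After step 2(a), statement (3) follows from (L1)--(L3). Statements (1) and (2) are vacuous for $j=1$. Let $j\ge2$, let $Z$ be a unit, and let $A^-$ be the set $A$ of the previous round.

Consider $F$ just before step 2(a). By (2), (3) and Lemma~\ref{lem:stuck}(c), every hyperedge in $\delta(Z)$ is wide. Let $X$ be a blocker. It contains no hyperedge of $\delta(Z)$, and no pair of $F$ crosses $Z$. So every hyperedge or pair that crosses $X\cap Z$ or $X\setminus Z$ also crosses $X$. Whichever of these two sets contains a witness of $X$ is therefore deficient. As $Z$ has no free end, this set is $X\setminus Z$, and so $X\cap Z=\emptyset$ by minimality. By Theorem~\ref{thm:ladder}(i), the pairs inside $Z$ are kept and the new sets $K_i$ avoid $Z$.

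By Theorem~\ref{thm:ladder}(ii), the new ladder contains at least $|A^-|-18=|A|+2$ ends of $A^-$. The first two of them, $u_a$ and $u_b$, satisfy $a,b\le n$. Let $u_c$ and $u_{c'}$ be two others. A blocker that contains no matched end stays the same as long as its two ends are free. So, by (3) and (L3), every hyperedge in $\delta(Z)$ meets both $K_a\cup K_b$ and $K_c\cup K_{c'}$. It thus crosses $K_a$ or $K_b$, and belongs to the new set $B$. This proves (1) and (2).

Now suppose that we swap in $N$ at a bin or unit $Z$. Let $Z'$ be the union of $Z$ and the sets $K_i$ whose ends $N$ uses. It is a union of pieces. The new matching equals $N$ inside $Z'$ and is a subset of $F$ outside $Z'$, so it is weakly admissible by Lemma~\ref{lem:glue}. It leaves $A$ free, because $N$ cannot join two ends of the ladder. In step 2(b) it has at least $|F|$ pairs. Hence, unless we restart, it is a maximal matching of the same size, and (1)--(3) hold with the new unit $Z'$. In step 4, apply Lemma~\ref{lem:glue} to the union of the units and its complement.
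\end{proof}

There are at most $\Phi/2$ restarts. Between restarts, each end removed from $L$ adds one pair to the units, so the test in step 2(c) succeeds in one of the $k$ rounds. A unit has at most $2k$ ends, so the searches in steps 2(b) and 3 examine $\Phi^{O(k)}$ matchings. Since $\Phi<3|V|$ in these steps, the running time is polynomial.

Let $J$ be the output, and let $s$ and $t$ be the numbers of pairs and free ends of the final $F$. Then $\Phi=2s+t$. Suppose that $J$ is returned in step 1. Every deficient set and its complement contain free ends, so $J$ is feasible, and $|J|\le\Phi/2+t/2$. Here either $t/2\le|V|/2\le\opt/3$ or $t/2\le20k\le\opt/k$, and we are done. From now on, suppose that $J$ is returned in step 5.

\begin{claim}
The solution $J$ is feasible.
\end{claim}

\begin{proof}
Suppose that no path and no tree edge crosses a deficient set $X$. After complementing, we may assume that the free ends in $X$ form a union of chosen triples. By Lemma~\ref{lem:stuck}(b), we may replace $X$ by $X\setminus C_\ell$. Then $p=\hat p$ on the subsets of $X$.

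Partition $V$ into the sets $K_a\cup K_b\cup K_c$, one for each chosen triple $\{u_a,u_b,u_c\}$, and the rest. As in Lemma~\ref{lem:glue}, a part $Z$ containing a witness of $X$ has $q_F(X\cap Z)\ge q_F(X)=1$. So $X\cap Z$ contains a free end, and hence its ends are exactly one chosen triple. Since $p(X\cap Z)\ge1$, that triple is not closable, a contradiction.
\end{proof}

Take the groups given by Theorem~\ref{thm:groups}. The groups of size two form a matching $M$. It is admissible, because at most $m(X)-2i_M(X)$ groups cross $X$. Every group of size three is closable. Let $b$ be the number of ends of $L$ that $M$ matches.

\begin{claim}\label{clm:b}
We have $b\le s+\Phi/k+3$.
\end{claim}

\begin{proof}
Since $M$ does not join two ends of the ladder, it matches ends of $L$ only into units and bins. Let $s_0$ be the number of pairs of $F$ inside units. A swap in step 3 would have caused a restart, so $M$ matches at most $s_0$ ends of $L$ into units.

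Step 2(b) has ended, so no bin $P$ with $1\le m(P)\le k$ has all its ends matched into $L$ by $M$. There are at most $\Phi/k$ bins with more than $k$ ends. Take the pairs of $M$ between $L$ and the bins, and discard one pair at each of these larger bins, if there is one. This leaves an admissible open matching with at least $b-s_0-\Phi/k$ pairs.

By Theorem~\ref{thm:open}, step 4 forms a matching with at least $b-\Phi/k-3$ pairs. As there was no restart, Lemma~\ref{lem:repair} shows that this number is at most $s$.
\end{proof}

Let $\tau$ be the number of chosen triples. Every group of size three contained in $L$ meets a chosen triple, so there are at most $3\tau$ such groups. Each of them has one more than $2|e|-4$ ends in $L$. Every other group $e$ with $|e|\ge3$ has at most $2|e|-4$ ends in $L$. Therefore
\[
|L|\le b+3\tau+\sum_e(2|e|-4)=b+3\tau+4\,\opt-2\Phi .
\]
By Theorem~\ref{thm:ladder} and step 2(c), we have $t\le|L|+20k+20+\Phi/(2k)$. Since $|J|\le s+t-\tau$, Claim~\ref{clm:b} gives
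\[
3|J|\le2\Phi+t-s-3\tau\le4\,\opt+\frac{3\Phi}{2k}+20k+23\le\Big(4+\frac6k\Big)\opt.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:ladder}}\label{sec:ladder}

For a maximal matching $F$, let $G:=H+F$ and $d_G:=d+d_F$. By Lemma~\ref{lem:stuck}(a), every set satisfies $d_G(X)\ge R(X)-1$, with equality exactly for the deficient sets. Wide hyperedges have at least three vertices, so they belong to $H$. Given a set $W$ of wide hyperedges, let $K_v$ denote the component of $G-W$ that contains the free end $v$. We call $v$ \emph{$W$-isolated} if it is the only free end in $K_v$.

\begin{lemma}\label{lem:three}
We can compute a set $W_0$ of wide hyperedges such that all but at most $13$ free ends are $W_0$-isolated.
\end{lemma}

\begin{proof}
Fix a witness $y_S$ of each blocker $X_S$. For distinct free ends $v,a,b$, say that $b$ \emph{spoils} $(v,a)$ if $y_{\{v,a\}}\in X_{vb}$. If $b$ spoils $(v,a)$ and $b'$ spoils $(a,v)$, then $X_{vb}$ and $X_{ab'}$ intersect, so $b=b'$ by Lemma~\ref{lem:stuck}(c). Draw an arc from $v$ to $a$ if at most one end spoils $(v,a)$. Then every two free ends are joined by an arc. Consequently, at most $13$ free ends have out-degree at most $6$.

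Let $v$ have seven out-neighbors. Join two of them, $a$ and $b$, if $b$ spoils $(v,a)$ or $a$ spoils $(v,b)$. No subgraph of this graph has more edges than vertices, so it is $3$-colorable and has an independent set $\{a_1,a_2,a_3\}$. Define
\[
X_i:=X_{va_i},\qquad Y_i:=X_i\setminus\bigcup_{j\ne i}X_j,\qquad I_v:=X_1\cap X_2\cap X_3 .
\]
The set $Y_i$ contains a witness of $X_i$, so
\begin{equation}\label{eq:private}
d_G(Y_i)\ge R(Y_i)-1\ge R(X_i)-1=d_G(X_i).
\end{equation}

\begin{claim}
Every hyperedge $e$ of $G$ crosses at least as many of the sets $X_i$ as of the sets $Y_i$. It crosses strictly more if it crosses $I_v$ and does not meet all of $Y_1,Y_2,Y_3$.
\end{claim}

\begin{proof}
Suppose that $e$ meets at least two of the $Y_i$. Then it crosses $X_i$ whenever it meets $Y_i$. If it also meets $I_v$, then it crosses all three $X_i$.

Suppose that $e$ meets exactly one, say $Y_1$. If it crosses $Y_1$, then it has a vertex outside $X_1$ or in $X_2\cup X_3$, and so it crosses some $X_i$. If it meets $I_v$, then it crosses $X_2$ and $X_3$.

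Finally, suppose that $e$ meets no $Y_i$. Then it crosses none of them. If it crosses $I_v$, then it crosses some $X_i$.
\end{proof}

By the claim, $\sum_i d_G(X_i)\ge\sum_i d_G(Y_i)$, so \eqref{eq:private} holds with equality for each $i$. Thus $Y_1,Y_2,Y_3$ are disjoint deficient sets, and every hyperedge of $G$ that crosses $I_v$ meets all three and is wide. Also, $v$ is the only free end in $I_v$. Let $W_0$ consist of the hyperedges that cross some $I_v$.
\end{proof}

The next lemma compares the boundaries of two components.

\begin{lemma}\label{lem:two}
Let $W$ be a set of wide hyperedges, and let $u,v$ be free ends in different components of $G-W$. After possibly exchanging $u$ and $v$, we have $X_{uv}=K_u\cup D$, where $D\subseteq K_v$ is deficient and meets every hyperedge in $\delta(K_u)$.
\end{lemma}

\begin{proof}
Let $X:=X_{uv}$, and let $W(Y)$ be the set of hyperedges of $W$ that meet $Y$. By Lemma~\ref{lem:stuck}(c), we have $d_G(Y)=d_{G-W}(Y)+|W(Y)|$ for all $Y\subseteq X$. The first term is additive over the components of $G-W$, and the second is monotone. Let $D$ be the intersection of $X$ with a component that contains a witness of $X$. Then
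\[
d_G(D)\le d_G(X)=R(X)-1\le R(D)-1\le d_G(D).
\]
So $D$ is deficient and contains a free end, say $v$. Equality also gives $W(X)=W(D)$ and $d_{G-W}(X\cap K_u)=0$. Hence $K_u\subseteq X$ and $\delta(K_u)\subseteq W(D)$. The displayed inequalities also hold with $K_u\cup D$ in place of $D$. So this set is deficient, and it equals $X$ by minimality.
\end{proof}

\begin{corollary}\label{cor:order}
Any set of $W$-isolated ends can be ordered as $v_1,\ldots,v_\nu$, with deficient sets $D_j\subseteq K_{v_j}$ for $j\ge2$, such that $X_{v_{j-1}v_j}=K_{v_{j-1}}\cup D_j$ and every hyperedge in $\delta(K_{v_i})$ meets $D_j$ for all $j>i$.
\end{corollary}

\begin{proof}
Orient each pair from $u$ to $v$ as in Lemma~\ref{lem:two}, and take a Hamiltonian path of this tournament. A hyperedge in $\delta(K_{v_{j-1}})$ meets $D_j$, and hence lies in $\delta(K_{v_j})$. The statement follows by induction on $j$.
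\end{proof}

These components would form a ladder if they contained no pairs of $F$. We now move the pairs into a bounded number of components.

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Apply Corollary~\ref{cor:order} to the $W_0$-isolated ends, so that $\nu\ge t-13$. Let $W:=\delta(K_{v_{\nu-3}})$, and call $v_1,\ldots,v_{\nu-3}$ \emph{active}. Each active end has the same component in $G-W$ as in $G-W_0$. Let $U$ be the union of these components. By Corollary~\ref{cor:order}, $U$ lies in the union of the blockers.

We will only change pairs inside $U$, and we keep all active ends $W$-isolated. The sets $D_{\nu-2},D_{\nu-1},D_\nu$ avoid $U$, so they stay deficient and the hyperedges of $W$ stay wide. Call an active end \emph{bare} if its component contains no other end.

While there are two active ends $u,v$ that are not bare, we do the following. By Lemma~\ref{lem:two}, we may assume that $K_u\subseteq X_{uv}$. Consider the connected multigraph whose nodes are the components of $H-W$ inside $K_u$ and whose edges are the pairs of $F$ inside $K_u$. It has at least one edge. We choose an edge $g$ as below, and replace $F$ by $F-g+\{u,v\}$. This matching is admissible by Lemma~\ref{lem:stuck}(d). If it is not maximal, then we have found a larger admissible matching and we stop.

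\medskip\noindent\textbf{Case 1.} The multigraph is a tree. Choose a leaf that does not contain $u$, and let $g$ be its edge. After the replacement, the leaf is a component with a single end. The rest of $K_u\cup K_v$ is a component with a single free end. We make the two ends of $g$ active in place of $u$ and $v$.

\medskip\noindent\textbf{Case 2.} The multigraph has a cycle, possibly a loop. Choose $g$ on it. After the replacement, $K_u\cup K_v$ is one component with two free ends. The ends $u$ and $v$ cease to be active, and this component is never changed again.

\medskip
Each step reduces the number of active ends that are not bare, so the process terminates. Unless we stop, Case 2 occurs at most once. Indeed, suppose that two components have two free ends each. Applying Lemma~\ref{lem:two} to one end from each would give a blocker with at least three free ends.

At termination, there are therefore at least $(\nu-3)-2-1\ge t-19$ bare ends. Order them by Corollary~\ref{cor:order} and drop the first. Their components, together with the sets $D_j$, satisfy (L1) and (L2), and Lemma~\ref{lem:two} gives (L3). This is a ladder of length at least $t-20$. Statement (i) holds because these components and all deleted pairs lie in $U$.

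For (ii), let $A$ be clean for the initial matching. At most $16$ of its ends are not active at the start. By Lemma~\ref{lem:two}, among any two active ends of $A$, one is bare. So all but at most $17$ ends of $A$ are bare at the start. The process does not touch bare ends, and only one of them is dropped.
\end{proof}

\section{Proof of Theorem~\ref{thm:open}}\label{sec:open}

Let $B_0:=\emptyset$, and let $B_i:=\delta(K_i)$ for $1\le i\le n$. Define the skew-supermodular functions
\[
p_i(X):=R(X)-h(X)-|B_i\cup B(X)|.
\]
They satisfy $p\ge\hat p=p_0\ge p_1\ge\cdots\ge p_n$. Call a set $Q$ of ends in the pieces of $\mathcal P$ \emph{$i$-spare} if, for every $P\in\mathcal P$,
\begin{enumerate}
\item[(S1)] $m(X)-|Q\cap X|\ge p_i(X)$ for all $X\subseteq P$, and
\item[(S2)] if $P$ contains an end, then it contains an end outside $Q$.
\end{enumerate}
The empty set is $i$-spare, and every $i$-spare set is $j$-spare for all $j\ge i$. Spareness can be tested by minimum cut computations.

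The first lemma is the standard fact that minimal vectors covering a skew-supermodular function all have the same size \cite{Fra92}.

\begin{lemma}\label{lem:max}
Every inclusion-wise maximal $i$-spare set has maximum size.
\end{lemma}

\begin{proof}
The conditions for different pieces are independent, and (S2) only caps $|Q\cap P|$. So it suffices to show that a minimal vector $w\in\mathbb Z_{\ge0}^P$ with $w(X)\ge p_i(X)$ for all $X\subseteq P$ has minimum sum.

The support of $w$ is covered by sets with $w(X)=p_i(X)$. Choose such a cover with the fewest sets, and then with the least total size. Suppose that two members $X,Y$ intersect. If the union inequality holds, we can replace them by $X\cup Y$. If the difference inequality holds, then $w(X\cap Y)=0$, and we can replace them by their differences. Hence the members are disjoint. The sum of their $p_i$-values equals $w(P)$, and it is a lower bound for every covering vector.
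\end{proof}

The next two lemmas show that spareness is necessary and, up to a shift by one index, sufficient.

\begin{lemma}\label{lem:nec}
Let $M$ be an admissible $(L,\mathcal P)$-open matching. The set $Q$ of partners of the ends $u_j\in L$ with $j\le i$ is $i$-spare.
\end{lemma}

\begin{proof}
Condition (S2) holds because $M$ is open. For (S1), let $X\subseteq P$. We may assume that $X$ contains an end of $Q$, since $m(X)\ge p_i(X)$.

Suppose that $R(X)\le|B_i|+1$. Then $p_i(X)\le1-h(X)$. This is positive only if $X=P$, and in that case (S1) follows from (S2).

Suppose that $R(X)>|B_i|+1$. Let $X^+$ be the union of $X$ and the sets $K_j$, $j\le i$, for which the partner of $u_j$ lies in $X$. Since $p(K_j)\le m(K_j)=1$, we have $R(K_j)\le|B_i|+1$. So a pair attaining $R(X)$ has no vertex in such a $K_j$, and $R(X^+)\ge R(X)$. Also $d(X^+)\le h(X)+|B_i\cup B(X)|$. Therefore
\[
p_i(X)\le p(X^+)\le m(X^+)-2i_M(X^+)=m(X)-|Q\cap X|.\qedhere
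\]
\end{proof}

We build $N$ greedily. Start with $N=Q=\emptyset$, and scan the ends $u_i\in L$ in increasing order of $i$. If there is an end $x\notin Q$ such that $Q+x$ is $(i-1)$-spare, add $x$ to $Q$ and $\{x,u_i\}$ to $N$. Otherwise skip $u_i$. By (S2), the matching $N$ is open.

\begin{lemma}\label{lem:suf}
The matching $N$ is weakly admissible.
\end{lemma}

\begin{proof}
Suppose not. A set with $\hat\sigma_N<0$ contains a pair of $N$. So, by Lemma~\ref{lem:glue}, there is such a set $X$ inside the union of one piece $P\in\mathcal P$ and the sets $K_j$ matched into $P$. Choose $X$ to contain as few pairs as possible. Among these pairs, let $\{x,u_i\}$ have the largest index $i$.

We have $\hat\sigma_N(C_i)=0$. The sets $X\cap C_i$, $X\setminus C_i$ and $C_i\setminus X$ contain fewer pairs than $X$, so $\hat\sigma_N$ is non-negative on them. By skew-supermodularity, $\hat\sigma_N(X\cup C_i)<0$. This set contains the same pairs as $X$, so we may assume that $C_i\subseteq X$. By (L2), we then have $B_{i-1}\subseteq B(X)$.

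Let $X_P:=X\cap P$, and let $Q$ be the $(i-1)$-spare set obtained just after adding $x$. Every pair inside $X$ has its end in $P$ in the set $Q$, so
\[
m(X)-2i_N(X)\ge m(X_P)-|Q\cap X_P|=:c.
\]
We reach a contradiction by showing that $\hat p(X)\le c$. If $X_P$ contains a witness of $X$, then $\hat p(X)\le p_{i-1}(X_P)\le c$ by (S1). Otherwise some $K_j$ contains a witness, and
\[
\hat p(X)\le\hat p(X\cap K_j)-h(X_P)\le1-h(X_P).
\]
As $X_P$ contains $x$, this is positive only if $X_P=P$. In that case $c\ge1$ by (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
By Lemma~\ref{lem:suf}, it remains to compare $|N|$ with $|M|$. If no end is skipped, then $|N|=|L|\ge|M|$. Otherwise, let $u_i$ be the last end skipped. At that moment, $Q$ is a maximal $(i-1)$-spare set. By Lemmas~\ref{lem:max} and~\ref{lem:nec}, $N$ matches at least as many of $u_1,\ldots,u_{i-1}$ as $M$ does. It also matches every end of $L$ after $u_i$. Hence $|N|\ge|M|-1$.
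\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have shown that \eca and \hca can be approximated within $4/3+\varepsilon$, which is below the limit of splitting off followed by a tree. We do not claim that this ratio is best possible for the problems. Two questions remain.
\begin{enumerate}
\item Is there a polynomial-time approximation scheme for arbitrary requirements, or is the problem APX-hard? Our algorithm does not beat $4/3$, as the example of the introduction shows when the triples are replaced by quadruples.
\item Does Theorem~\ref{thm:main} extend to covering an arbitrary symmetric skew-supermodular function? Both of our structural theorems use the specific form $p=R-d$.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{BJ99} J.~Bang-Jensen and B.~Jackson, \emph{Augmenting hypergraphs by edges of size two}, Mathematical Programming 84 (1999).

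\bibitem{BCW21} C.~Beideman, K.~Chandrasekaran, and W.~Wang, \emph{Deterministic enumeration of all minimum cut-sets and $k$-cut-sets in hypergraphs for fixed $k$}, arXiv:2110.14815, 2021.

\bibitem{BF99} A.~Bencz\'ur and A.~Frank, \emph{Covering symmetric supermodular functions by graphs}, Mathematical Programming 84 (1999).

\bibitem{BCKK24} K.~B\'erczi, K.~Chandrasekaran, T.~Kir\'aly, and S.~Kulkarni, \emph{Hypergraph connectivity augmentation in strongly polynomial time}, arXiv:2402.10861, 2024.

\bibitem{BK09} A.~Bern\'ath and T.~Kir\'aly, \emph{Covering skew-supermodular functions by hypergraphs of minimum total size}, Operations Research Letters 37 (2009).

\bibitem{BK12} A.~Bern\'ath and T.~Kir\'aly, \emph{A unifying approach to splitting-off}, Combinatorica 32 (2012). Preliminary version: \emph{A new approach to splitting-off}, IPCO 2008.

\bibitem{CC20} K.~Chandrasekaran and C.~Chekuri, \emph{Hypergraph $k$-cut for fixed $k$ in deterministic polynomial time}, FOCS 2020.

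\bibitem{CJK10} B.~Cosh, B.~Jackson, and Z.~Kir\'aly, \emph{Local edge-connectivity augmentation in hypergraphs is NP-complete}, Discrete Applied Mathematics 158 (2010).

\bibitem{FJW06} L.~Fleischer, K.~Jain, and D.~Williamson, \emph{Iterative rounding 2-approximation algorithms for minimum-cost vertex connectivity problems}, Journal of Computer and System Sciences 72 (2006).

\bibitem{Fra92} A.~Frank, \emph{Augmenting graphs to meet edge-connectivity requirements}, SIAM Journal on Discrete Mathematics 5 (1992), 22--53.

\bibitem{Mad78} W.~Mader, \emph{A reduction method for edge-connectivity in graphs}, Annals of Discrete Mathematics 3 (1978).

\bibitem{Nut09} Z.~Nutov, \emph{Approximating connectivity augmentation problems}, ACM Transactions on Algorithms 6 (2009). Preliminary version in SODA 2005.

\bibitem{Nut20} Z.~Nutov, \emph{Approximation algorithms for connectivity augmentation problems}, arXiv:2009.13257, 2020.

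\bibitem{Szi99} Z.~Szigeti, \emph{Hypergraph connectivity augmentation}, Mathematical Programming 84 (1999).

\bibitem{WN87} T.~Watanabe and A.~Nakamura, \emph{Edge-connectivity augmentation problems}, Journal of Computer and System Sciences 35 (1987).

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:groups}}\label{app:groups}

For a family of disjoint groups of ends, let $w(X)$ be the number of groups that cross $X$, minus $p(X)$. Call the family a \emph{cover} if $w\ge0$, and let its \emph{cost} be $\sum_e(|e|-1)$. Replacing each group of a cover by a tree gives a feasible solution, so every cover costs at least $\opt$.

Start with a singleton group for each end. For each edge of an optimum solution, add a group consisting of two \emph{extra} ends at its endpoints. This is a cover of cost $\opt$. We show how to remove one extra end $x$ without increasing the cost. Let $e$ be its group. If $e=\{x\}$, delete the group.

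Otherwise, let $\mathcal X$ be the family of sets $X$ with $w(X)=0$ that contain $x$ and no other end of $e$. If $\mathcal X$ is empty, then we can simply delete $x$, because $w$ is invariant under complementation. So assume that $\mathcal X\ne\emptyset$.

For a group $g$, let $c_g(X)=1$ if $g$ crosses $X$, and $c_g(X)=0$ otherwise. Given sets $X$ and $Y$, define
\begin{align*}
\alpha_g&:=c_g(X)+c_g(Y)-c_g(X\cap Y)-c_g(X\cup Y)\ge0,\\
\beta_g&:=c_g(X)+c_g(Y)-c_g(X\setminus Y)-c_g(Y\setminus X)\ge0.
\end{align*}
Since $p$ is skew-supermodular and $w\ge0$, we have
\begin{equation}\label{eq:ab}
w(X\cap Y)+\sum_g\alpha_g\le w(X)+w(Y)\qquad\text{or}\qquad\sum_g\beta_g\le w(X)+w(Y).
\end{equation}
For $X,Y\in\mathcal X$ we have $\beta_e=2$, so $X\cap Y\in\mathcal X$. From now on, $X$ is the smallest member of $\mathcal X$. By \eqref{eq:ab}, no set $Y$ containing $x$ satisfies
\begin{equation}\label{eq:bad}
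X\not\subseteq Y,\qquad\sum_g\beta_g>w(Y),\qquad\text{and}\qquad\sum_g\alpha_g\ge w(Y),
\end{equation}
as $X\cap Y$ would then be a smaller member of $\mathcal X$.

The set $X$ contains at least $m(X)+1>p(X)$ ends, counting the extra ones, and exactly $p(X)$ groups cross it. So some group $e'\ne e$ either lies inside $X$, or crosses $X$ and has two ends in it. We modify $e$ and $e'$ accordingly. In each case, suppose that fewer than $p(Y)$ groups cross some set $Y$ afterwards. We may assume that $Y$ contains $x$, and we show that $Y$ satisfies \eqref{eq:bad}. Here $w$, $\alpha$ and $\beta$ refer to the cover before the change.

\medskip\noindent\textbf{Case 1.} The group $e'$ lies inside $X$. Replace $e$ and $e'$ by $(e-x)\cup e'$, which leaves the cost unchanged. The number of groups crossing $Y$ drops by at most one, and it drops only if $e$ crosses $Y$ and $e'$ does not lie inside $Y$. So $w(Y)=0$ and $X\not\subseteq Y$. Since $e$ crosses $X$ and $Y$ but does not meet $X\setminus Y$, we have $\beta_e\ge1$.

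\medskip\noindent\textbf{Case 2.} The group $e'$ crosses $X$ and has two ends $y,y'$ in $X$. Replace $e$ and $e'$ by $e-x+y$ and $e'-y$, which does not increase the cost.

Suppose that $y$ lies in $Y$. Then $e-x+y$ crosses $Y$ exactly when $e$ does. So $w(Y)=0$, and $y$ is the only end of $e'$ in $Y$. Hence $y'$ lies in $X\setminus Y$, and $\beta_{e'}\ge1$.

Suppose that $y$ does not lie in $Y$, so that $X\not\subseteq Y$. Then $e$ crosses $Y$, since otherwise $e-x+y$ would newly cross $Y$ and the count would not drop. So $\beta_e\ge1$, which settles the case $w(Y)=0$. The only other possibility is that $w(Y)=1$ and both groups stop crossing $Y$. Then $e-x$ lies outside $Y$, so $\beta_e=2$. Also $e'-y$ lies inside $Y$, so $e'$ does not cross $X\cup Y$, and $\alpha_{e'}\ge1$.

\medskip
After all extra ends are removed, we have a cover of cost $\opt$ that partitions the ends. By the minimality of $m$, every end lies in a set $X$ with $m(X)=p(X)$. Each end in such a set belongs to a group that crosses it, so no group is a singleton. \qed

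\end{document}
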